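\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exa}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CS}{{\cal S}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CW}{{\cal W}}
\newcommand{\CD}{{\cal D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\Proof}{\noindent{\bf Proof}: }
\newcommand{\fine}{\begin{flushright}$\Box$\end{flushright}}
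\def\al{\alpha}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\bih{bi-Ham\-il\-tonian}

\begin{document}

\title{On the bi-Hamiltonian structures\\
of Camassa-Holm and Harry Dym type\\
associated with simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the \bih\ reduction that leads from the loop algebra of $\fsl(2)$ to the Camassa-Holm and Harry Dym structures to every complex simple Lie algebra $\fg$ and every distinguished nilpotent orbit $\CO$. The outcome is a local Poisson pair in $\dim\CO-\operatorname{rank}\fg$ fields, which carries $\operatorname{rank}\fg$ infinite hierarchies of commuting local flows. For $\fsl(n)$ we write down the pair and a Camassa-Holm equation with $(n-1)^2$ components.
\end{abstract}

\newpage
\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
\begin{equation}\label{ch}
q_t=-2qu_x-q_xu\ ,\qquad q=u-u_{xx}\ ,
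\end{equation}
and the Harry Dym (HD) equation
\begin{equation}
q_t=\left(q^{-\frac12}\right)_{xxx}
\end{equation}
are both Hamiltonian with respect to two differential operators, of orders one and three. Lorenzoni and Pedroni \cite{LP} derived these operators from the Poisson pencil
\begin{equation}\label{pencil}
P_{(\la)}=P_2+\la P_1\ ,\qquad P_1V=[V,S]\ ,\qquad P_2V=V_x+[V,A]\ ,
\end{equation}
where $S$ is a loop in $\fsl(2)$ and $A$ is constant. They applied the \bih\ reduction of \cite{CMP} to the leaf of $P_1$ formed by the nilpotent loops. A semisimple $A$ gives CH and a nilpotent one gives HD. Hierarchies for the unreduced pencil were then constructed in \cite{FLP,FLPZ}, and the CH pencil was revisited in \cite{LPR}. As far as we know, this reduction has been carried out only for $\fsl(2)$.

Much more is known for the Korteweg-de Vries equation, where the terms $[V,S]$ and $[V,A]$ exchange their places. In that case the reduction works for all simple Lie algebras and gives the Drinfeld-Sokolov structures \cite{DS,CP}, and it has been extended to arbitrary nilpotent elements \cite{Di}. Multi-component CH and HD systems have instead been obtained from other data: energy-dependent Schr\"odinger operators \cite{CLZ,HI}, particular matrix spectral problems \cite{XQ}, Novikov algebras \cite{SS}, and Nijenhuis operators \cite{BKM}.

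In this paper we develop the CH and HD counterpart of the Drinfeld-Sokolov theory. Let $\fg$ be a complex simple Lie algebra of rank $r$, and let $A\ne0$. A nilpotent orbit $\CO$ is called {\em distinguished} if the centralizers of its points contain no nonzero semisimple element. We prove the following.

\begin{itemize}
\item For every distinguished $\CO$, the reduction of \eqref{pencil} on the loops in $\CO$ gives a pair of differential operators, of orders at most one and three, in $\dim\CO-r$ fields (Theorem \ref{main}).
\item This pair has $r$ infinite Lenard-Magri chains of local Hamiltonians. Their flows commute, are linearly independent, and have Lax representations (Theorem \ref{hier}).
\item If $A$ is regular semisimple and nonresonant, there are also \bih\ equations generalizing \eqref{ch} (Theorem \ref{chthm}).
\end{itemize}

The regular nilpotent orbit is always distinguished and gives $\dim\fg-2r$ fields, so that \cite{LP} is the case $\dim\fg=3$, $r=1$. We also show that this is the only orbit with the tangency property on which the computation of \cite{LP} rests (Theorem \ref{leaves}).

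Two difficulties appear in higher rank. The first is to find a transversal submanifold on which no inverse of $\partial_x$ is needed. We obtain it from a flag variety. The second is that the leading term of the Lax operator $\partial_x-A-\la S$ is nilpotent. We diagonalize this operator by means of the generic deformations $e+\ep J$ of a nilpotent element $e$. These deformations were introduced by Kazhdan and Lusztig \cite{KL} in the study of affine Springer fibers (see also \cite{Yun}). The property of them that we need is proved here directly.

Section 2 contains a criterion for the locality of the reduced pair. Section 3 is devoted to the Poisson pairs, including explicit formulas for $\fsl(n)$, and section 4 to the hierarchies.

\section{The \bih\ reduction}

We first recall the procedure of \cite{CMP,CP,LP}. Given a Poisson pair $(P_1,P_2)$ and a symplectic leaf $\CS$ of $P_1$, one sets $D=P_2(\operatorname{Ker}P_1)$ and $E=D\cap T\CS$. Suppose that $\CQ\subset\CS$ satisfies $T\CS=T\CQ\oplus E$ along $\CQ$, and let $\Pi$ be the projection on $T\CQ$. The reduced pair on $\CQ$ is
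\begin{equation}\label{red}
P_i^\rd\al=\Pi P_i\tilde\al\ ,\qquad i=1,2\ ,
\end{equation}
where $\tilde\al$ is an extension of the covector $\al$ that annihilates $D$.

We apply this to the pencil \eqref{pencil} on $\CM=C^\infty(S^1,\fg)$, with $S^1=\mathbb{R}/2\pi\mathbb{Z}$. Covectors are identified with vectors through $\int\langle\cdot,\cdot\rangle dx$, where $\langle\cdot,\cdot\rangle$ is a nonzero multiple of the Killing form. Let $G$ be the adjoint group. The leaves of $P_1$ are the components of the spaces of loops in the adjoint orbits. We fix an orbit $\CO$ and take for $\CQ$ the loops in a smooth irreducible locally closed subvariety $Z\subset\CO$.

We use the formal calculus of variations. Let $K$ be the differential field of rational functions of a point $S\in Z$ and of its $x$-derivatives, and let $F$ be its algebraic closure. An operator is {\em local} if it is differential with coefficients in $K$. A functional is {\em local} if it has a density in $F$. Formulas with coefficients in $K$ apply to all loops along which their denominators do not vanish.

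We regard the centralizer $\fg_S=\operatorname{Ker}P_1$, the tangent spaces $T_SZ\subset T_S\CO=\fg_S^\perp$, and the conormal space $N=(T_SZ)^\perp$ as subspaces of $\fg\otimes K$. The same symbols denote their extensions to larger differential fields. Put
\begin{equation*}
\fz=\{V\in\fg_S\mid P_2V\in T_S\CO\}\ ,
\end{equation*}
so that $E=P_2\fz$. By skew-symmetry, $\tilde\al$ annihilates $D$ if and only if $P_2\tilde\al\in T_S\CO$. We call $Z$ {\em admissible} if
\begin{itemize}
\item[(i)] $\fg_S+[N,S]\subset T_SZ$;
\item[(ii)] the map $V\mapsto P_2V$ induces an isomorphism $\fz\to T_S\CO/T_SZ$.
\end{itemize}
Since $P_2(\mu V)=\mu P_2V+\mu_xV$, condition (i) implies that the map $\fg_S\to\fg/T_SZ$ induced by $P_2$ is $K$-linear. Thus (ii) is a condition of linear algebra. It involves only $S$ and $S_x$, and it persists in field extensions.

\begin{theorem}\label{crit}
If $Z$ is admissible, then $T\CS=T\CQ\oplus E$, and \eqref{red} is a local Poisson pair. The orders of $P_1^\rd$ and $P_2^\rd$ are at most one and three. Moreover, over any differential field containing $K$ and for any constant $\la$, every covector $\al$ has a unique extension $\hat\al$ with $P_{(\la)}\hat\al\in T_SZ$, and
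\begin{equation}\label{hat}
P_{(\la)}^\rd\al=P_{(\la)}\hat\al\ .
\end{equation}
\end{theorem}

\Proof By (ii), for every $X\in T_S\CO$ there is a unique $V\in\fz$ with $X-P_2V\in T_SZ$, and $V$ depends $K$-linearly on $X$. This gives the splitting, and shows that $\Pi X=X-P_2V$ is a first order operator.

Next choose an extension $\al'$ that is $K$-linear in $\al$, and look for $\tilde\al=\al'+W$ with $W\in N$. For $V\in\fg_S$ we have $\langle W,V\rangle=0$ by (i), and hence
\begin{equation}\label{parts}
\langle P_2W,V\rangle=-\langle W,P_2V\rangle\ .
\end{equation}
The condition on $W$ is therefore $\langle W,P_2V\rangle=\langle P_2\al',V\rangle$ for all $V\in\fg_S$. By (ii) the map $\fg_S\to\fg/T_SZ=N^*$ is injective. So there is a solution $W$ that is $K$-linear in $P_2\al'$, and $\al\mapsto\tilde\al$ is of first order. It follows that $P_2^\rd$ has order at most three. By (i) we have $P_1^\rd\al=\Pi[\al',S]+[W,S]$, which has order at most one.

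Write $\Pi P_{(\la)}\tilde\al=P_{(\la)}\tilde\al-P_2V$ with $V\in\fz$. Then $\hat\al=\tilde\al-V$ extends $\al$ and satisfies \eqref{hat}. For the uniqueness, let $W\in N$ and $P_{(\la)}W\in T_SZ$. Then $P_2W\in T_S\CO$, and \eqref{parts} shows that $W$ annihilates $T_SZ+P_2\fz=T_S\CO$. Hence $W\in\fg_S$ and $P_2W\in T_SZ$, so that $W=0$ by (ii). In particular, \eqref{red} does not depend on the choice of $\tilde\al$.

The Poisson property is proved as in Dirac's reduction (compare \cite{DKV}). Fix $\la$, and consider the functionals on $\CM$ with rational densities defined along $\CQ$. Those whose Hamiltonian vector fields are tangent to $\CQ$ form a Lie algebra. If $H'$ is one of them and $H$ is its restriction, then $dH'=\widehat{dH}$ on $\CQ$ by uniqueness. By \eqref{hat}, restriction carries the bracket of $P_{(\la)}$ to that of $P_{(\la)}^\rd$. Restriction is also onto the functionals with density in $K$. Indeed, let $\psi_k$ be equations of $Z$ whose differentials span $N$. Adding $\int\sum\nu_k\psi_k\,dx$ to any extension of $H$ changes its differential on $\CQ$ by $\sum\nu_kd\psi_k$, so this differential can be made equal to $\widehat{dH}$. Thus $P_{(\la)}^\rd=P_2^\rd+\la P_1^\rd$ is Poisson for all $\la$.
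\fine

\section{The \bih\ structures of CH and HD type}

Let $e\in\CO$ and write $S=\Ad_ge$, locally in $x$ or with $g\in G(F)$. Then
\begin{equation}\label{frame}
\Ad_g^{-1}P_{(\la)}\Ad_gV=V_x+[V,J+\la e]\ ,\qquad J=\Ad_g^{-1}A-g^{-1}g_x\ .
\end{equation}

We shall use the following known facts.

\begin{itemize}
\item[(a)] (See \cite{CM}.) Let $e$ be distinguished. Its Dynkin grading is even, so we can write $\fg=\bigoplus_{k\in\mathbb Z}\fg_k$ with $e\in\fg_1$. Let $\fp$, $\fn$, $\fn_-$ be the sums of the $\fg_k$ with $k\ge0$, $k>0$, $k<0$, and let $G_+$ be the parabolic subgroup with Lie algebra $\fp$. Then $G_e\subset G_+$ and
\begin{equation*}
\fg_e\subset\fn=\fp^\perp=[\fp,e]\ ,\qquad \fp\subset\fg_e^\perp=[\fg,e]\ .
\end{equation*}
Moreover, $[X,e]\in\fn$ only if $X\in\fp$.
\item[(b)] For every $e\in\fg$, the minimal dimension of a stabilizer in the coadjoint representation of $\fg_e$ is $r$. This is Elashvili's conjecture, proved in \cite{Ya,dG,ChM}.
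\item[(c)] A Borel subgroup has an open orbit in the dual of its nilradical \cite{Ko}. By restriction of linear forms, $G_+$ has an open orbit in $\fn^*=\fg/\fp$.
\end{itemize}

The centralizer $\fg_e$ is isotropic if and only if $e$ is a distinguished nilpotent element. One implication is contained in (a). For the other, the Killing form is positive on nonzero cocharacters, so an isotropic $\fg_e$ contains no nonzero semisimple element. In particular, the semisimple part of $e$ vanishes.

\begin{theorem}\label{leaves}
The distribution $D$ is tangent to a leaf of $P_1$ if and only if the leaf consists of loops in the regular nilpotent orbit.
\end{theorem}

\Proof By \eqref{frame}, tangency means that
\begin{equation*}
\langle W,V_x\rangle+\langle[W,V],J\rangle=0
\end{equation*}
for all loops of the leaf and all $\fg_e$-valued functions $V,W$. At a given point, $V,W,V_x\in\fg_e$ and $J\in\fg$ can be prescribed independently. Hence tangency holds if and only if $\fg_e$ is isotropic and abelian. In that case $e$ is nilpotent, and $\dim\fg_e=r$ by (b). Conversely, the centralizer of a regular nilpotent element is isotropic and abelian.
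\fine

Let now $e$ be distinguished. In the frame \eqref{frame} the space $\fz$ becomes
\begin{equation*}
\fz_J=\{V\in\fg_e\mid[V,J]\in[\fg,e]\}\ ,
\end{equation*}
which is the stabilizer of $J|_{\fg_e}\in\fg_e^*$. Let $\Delta(X)$ be the coefficient of $s^r$ in $\det(s-\ad X)$. It is nonzero exactly when $X$ is regular semisimple. Let $f(J)$ be the lowest nonzero homogeneous part of the polynomial $J\mapsto\Delta(e+J)$. We call $J$ {\em good} if
\begin{equation}
\dim\fz_J=r\qquad\mbox{and}\qquad f(J)\ne0\ .
\end{equation}
By (b), the good elements form a nonempty Zariski open set.

The invariance of $\Delta$ under $G_e$ and under $\exp(\ep Y)$ shows that $f$ is $G_e$-invariant and that $f(J+[Y,e])=f(J)$. So goodness depends only on the class of $J$ in $\fg/\fp$, and is $G_e$-invariant. A change of frame $g\mapsto gk$, with $k$ valued in $G_e$, replaces $J$ by $\Ad_k^{-1}J-k^{-1}k_x$. Therefore goodness is an open condition on the pair $(S,S_x)$. We call $Z$ {\em good} if it is admissible and this condition holds generically on it.

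\begin{theorem}\label{main}
Let $A\ne0$. An orbit $\CO$ contains an admissible subvariety if and only if it is a distinguished nilpotent orbit. In this case it contains a good subvariety $Z$ of codimension $r$, isomorphic to an open subset of an affine space. Hence the \bih\ reduction of \eqref{pencil} gives a local Poisson pair, of orders at most one and three, in $\dim\CO-r$ fields.
\end{theorem}

\Proof Condition (i) implies $\fg_S\subset\fg_S^\perp$, so $\CO$ must be distinguished.

Conversely, let $e$ be distinguished. By (c) we can fix a good $J_0$ whose class $\xi\in\fg/\fp$ lies in the open $G_+$-orbit, which means that $[\fp,J_0]+\fp=\fg$. By (a) there is a well defined linear map
\begin{equation*}
\Phi:\fz_{J_0}\to\fg/\fp\ ,\qquad[\Phi V,e]\equiv[V,J_0]\pmod\fn\ .
\end{equation*}
If $\Phi V=0$, then $V\in\fn$ is orthogonal to $[\fp,J_0]+\fp$, so $V=0$. The image $R$ of $\Phi$ thus has dimension $r$. It contains $\xi=-\Phi e$.

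Suppose that $\fg\ne\fsl(2)$. Then $\dim\fn>r$. Indeed, $\dim\fn\ge\dim\fg_e>r$ if $e$ is not regular, and $\dim\fn$ is the number of positive roots if $e$ is regular. Hence $R\ne\fg/\fp$. Conjugate elements $A$ give isomorphic pencils, and the conjugates of $A$ span $\fg$. We may therefore assume that the class $\bar A\in\fg/\fp$ is not in $R$. Identify $\fg/\fp$ with $\fn_-$ and put $\eta=\bar A-\xi$. Since $\eta\notin R$, there is a subspace $\fm$ with
\begin{equation*}
\fn_-=\fm\oplus R\ ,\qquad\eta\in\fm\ .
\end{equation*}
If $\fg=\fsl(2)$, every nonzero $\xi$ is allowed. We then conjugate $A$ so that $\bar A\ne0$, and take $\xi=\bar A$, $\eta=0$, $\fm=0$.

In both cases we define
\begin{equation}\label{slice}
Z=\{\Ad_{\exp y}w\mid y\in\fm,\ w\in G_+\cdot e\}\ .
\end{equation}
The orbit $G_+\cdot e$ is open in $\fn$. Since $G_e\subset G_+$, the map $(y,w)\mapsto\Ad_{\exp y}w$ is an open embedding of $\fn_-\times G_+\cdot e$ in $\CO$. So $Z$ has codimension $r$ and is an open subset of $\fm\times\fn$. In geometric terms, $Z$ is the preimage of a subvariety of the flag variety $G/G_+$.

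If $S=\Ad_ge$ with $g\in\exp(\fm)G_+$, then $T_SZ\supset\Ad_g\fn$, and hence $N\subset\Ad_g\fp$. Both $\fg_S$ and $[N,S]$ lie in $\Ad_g\fn$, which proves (i).

Goodness, together with (ii), is an open condition on $(S,S_x)$ in the irreducible variety $TZ$. So it is enough to check it at one point. Take $g(x)=\exp(x\eta)$ at $x=0$. There $J=A-\eta$ has class $\xi$, and is therefore good. Moreover $T_eZ=[\fm,e]+\fn$, so that $T_e\CO/T_eZ\simeq\fn_-/\fm$. For a $\fg_e$-valued $V$ we have $V_x\in\fn$. By \eqref{frame}, the map in (ii) is then $\Phi$ followed by the projection on $\fn_-/\fm$, and this is an isomorphism. The last assertion follows from Theorem \ref{crit}.
\fine

For instance, $\fsl(3)$ gives a pair in 4 fields, and the two distinguished orbits of $G_2$ give pairs in 10 and 8 fields.

\begin{remark}\rm
On the real line the case $A=0$ is covered as well. For any $A'\ne0$, the map $S\mapsto\Ad_{\exp(xA')}S$ carries the pencil with $A=0$ to the pencil with $A=A'$.
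\end{remark}

For $\fsl(n)$, with the trace form, the reduction can be made explicit. Choose a column vector $v$ that is not an eigenvector of $A$, and set $a=Av$.

\begin{theorem}\label{sln}
The variety
\begin{equation*}
Z=\{S\in\fsl(n)\mid S^n=0,\ Sv=0,\ S^{n-1}a\ne0\}
\end{equation*}
has dimension $(n-1)^2$ and is good, and condition (ii) holds along every loop in $Z$. If a covector $\al$ is represented by a traceless matrix $X$, then
\begin{equation}\label{slnpencil}
P_{(\la)}^\rd\al=P_{(\la)}\Big(\tilde\al-\sum_{k=1}^{n-1}\mu_kS^k\Big)\ ,\qquad
\tilde\al=X+vc-\frac{cv}{n}\,I\ .
\end{equation}
Here the row vector $c$ and the functions $\mu_k$ are determined by the linear algebraic equations
\begin{gather*}
ca=0\ ,\qquad cS^ka=\tr\big(S^kP_2X\big)\quad(1\le k\le n-1)\ ,\\
\sum_{k=1}^{n-1}\mu_kS^ka=\big(P_{(\la)}\tilde\al\big)v\ .
\end{gather*}
\end{theorem}

\Proof For $S\in Z$ the columns of $g=(S^{n-1}a,\dots,Sa,a)$ form a basis, and $S^{n-1}a=\kappa v$ with $\kappa\ne0$. The number $\kappa$ and the vectors $Sa,\dots,S^{n-2}a$ are global coordinates on $Z$, subject only to $\det g\ne0$. This gives the dimension.

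The variety $Z$ is open in a fiber of the map $S\mapsto\operatorname{Ker}S$ on the regular nilpotent orbit. Hence $T_SZ=\{Y\in T_S\CO\mid Yv=0\}$, and $Y\mapsto Yv$ identifies $T_S\CO/T_SZ$ with $\operatorname{Im}S$. The space $N$ is spanned by $S,\dots,S^{n-1}$, which form a basis of $\fg_S$, and by the traceless parts of the matrices $vc$. Since $[vc,S]v=0$, condition (i) holds.

By Theorem \ref{leaves}, $\fz=\fg_S$. For $W=\sum\mu_kS^k$ we have $Wv=W_xv=0$, so $(P_2W)v=Wa$. As $Sa,\dots,S^{n-1}a$ is a basis of $\operatorname{Im}S$, we obtain (ii) and the equation for the $\mu_k$. The equations for $c$ express $P_2\tilde\al\in\fg_S^\perp$, because $\tr(S^kP_2(vc))=-cS^ka$.

It remains to check that $J$ is good. In the frame $g$, the element $e$ is the upper Jordan block and $J_{n1}=\kappa$. Whenever $J_{n1}\ne0$, the eigenvalues of $e+\ep J$ have as leading terms the $n$ roots $(\ep J_{n1})^{1/n}$. Thus $f(J)$ is a nonzero multiple of $J_{n1}^{\,n-1}$. Finally, $\dim\fz_J=n-1$ because $\fg_e$ is abelian.
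\fine

These formulas have rational coefficients, so they also hold for $\fsl(n,\mathbb R)$. For $n=2$ and $v=(1,0)^T$ they are the formulas of \cite{LP}, which give the CH and HD pairs.

\section{The hierarchies}

In this section $\CO$ is distinguished and $Z$ is good. We work in a frame \eqref{frame} over $F$ and put
\begin{equation*}
\ep=\la^{-1}\ ,\qquad\gamma=e+\ep J\ .
\end{equation*}
Since $f(J)\ne0$, the element $\gamma$ is regular semisimple over $F((\ep))$. Let $\fc$ be its centralizer and $\pr$ the orthogonal projection on $\fc$, whose kernel is the image of $\ad\gamma$. Fix a Cartan subalgebra $\fh\subset\fg$. By the Newton-Puiseux theorem, for some $m$ we have
\begin{equation}\label{diag}
\gamma=\Ad_\Gamma\theta\ ,\qquad\Gamma\in G\big(F((\ep^{1/m}))\big)\ ,\qquad\theta\in\fh\otimes F((\ep^{1/m}))\ .
\end{equation}
We introduce the Lie algebras
\begin{equation*}
\Lambda=\fg\otimes F[[\ep]]\ ,\qquad\Lambda_+=\fp\otimes F+\ep\Lambda\ ,\qquad C=\fc\cap\Lambda\ .
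\end{equation*}

\begin{lemma}\label{lattice}
We have $C\subset\Lambda_+$ and
\begin{equation}\label{incl}
\ep\Lambda\subset C+[\gamma,\Lambda_+]\ ,\qquad\Lambda_+\subset C+[\gamma,\Lambda]\ .
\end{equation}
\end{lemma}

\Proof We first show that $\pr(\ep\Lambda)\subset C$. If $\det(s-\ad\gamma)=s^r\chi(s)$, then $\pr=\chi(\ad\gamma)/\Delta(\gamma)$. So the entries of $\pr$ are Laurent series in $\ep$ with coefficients in $\C[J,1/f(J)]$, and it suffices to treat the case in which the components of $J$ are independent variables. We use \eqref{diag} over the algebraic closure of the field they generate.

For $X\in\fg$ let $\delta_X$ be the derivative with respect to $J$ in the direction $X$. Differentiating \eqref{diag} gives $\ep X=\Ad_\Gamma\delta_X\theta+[(\delta_X\Gamma)\Gamma^{-1},\gamma]$. Therefore
\begin{equation*}
\langle\pr(\ep X),\ep X'\rangle=\langle\delta_X\theta,\delta_{X'}\theta\rangle\qquad\mbox{for all }X,X'\in\fg\ .
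\end{equation*}
Since $e$ is nilpotent, $\theta$ contains only positive powers of $\ep^{1/m}$, and the same is true of the right-hand side. The left-hand side contains only integer powers of $\ep$, so it is divisible by $\ep$. Hence $\pr(\ep X)\in\Lambda$, as claimed.

If $X_0+\ep X_1+\cdots\in C$, then $[e,X_0]=0$ and $[e,X_1]+[J,X_0]=0$, so $X_0\in\fz_J$. The constant terms of the elements of $C$ form a space of dimension $\dim\fc=r$. They therefore fill $\fz_J\subset\fn$. In particular, $C\subset\Lambda_+$.

Now let $X\in\ep\Lambda$, and write $X-\pr X=[\gamma,B]$. The left-hand side is in $\Lambda$, with constant term in $\fn$. Suppose that $B=\ep^{-k}(B_0+\ep B_1+\cdots)$ with $k\ge1$. Then $[e,B_0]=0$ and $[e,B_1]+[J,B_0]\in\fn\subset[\fg,e]$, so $B_0\in\fz_J$. Subtracting an element of $\ep^{-k}C$ from $B$, we lower $k$. We may thus assume that $B\in\Lambda$. Its constant term satisfies $[e,B_0]\in\fn$, so $B\in\Lambda_+$ by (a). This is the first inclusion in \eqref{incl}.

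The second follows from the first, since $\fp\subset[\fg,e]$ gives $\Lambda_+\subset[\gamma,\Lambda]+\ep\Lambda$.
\fine

\begin{theorem}\label{hier}
There are local functionals $H_j^{(i)}$ on $\CQ$, with $1\le i\le r$ and $j\ge0$, such that
\begin{equation}\label{lenard}
P_1^\rd dH_0^{(i)}=0\ ,\qquad P_2^\rd dH_j^{(i)}=-P_1^\rd dH_{j+1}^{(i)}\ .
\end{equation}
They are in involution with respect to both brackets. The vector fields $P_2^\rd dH_j^{(i)}$ commute and are linearly independent over $\C$. Each of them has a Lax representation with the operator $L=\partial_x-A-\la S$.
\end{theorem}

\Proof We divide the argument into four steps.

\smallskip\noindent{\em Step 1: diagonalization of $L$.}
In the frame \eqref{frame}, $L$ becomes $\partial_x-\ep^{-1}\gamma$. Since $\gamma_x\in\ep\Lambda$, Lemma \ref{lattice} provides $B\in\Lambda_+$ with $\gamma_x-[B,\gamma]\in\fc$. Comparing with the $x$-derivative of \eqref{diag}, we see that $B-\Gamma_x\Gamma^{-1}$ commutes with $\gamma$. Hence $\Gamma$ transforms every operator
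\begin{equation}\label{normal}
\partial_x-B-\ep^{-1}\gamma-c\ ,\qquad c\in C\ ,
\end{equation}
into one with $\fh$-valued potential. We show that $L$ is gauge equivalent to such an operator.

Consider the filtration $\CF_0\supset\CF_1\supset\cdots$ given by $\CF_{2k}=\ep^k\Lambda_+$ and $\CF_{2k+1}=\ep^{k+1}\Lambda$. Each $\CF_j$ is stable under $\partial_x$ and under $\ad\Lambda_+$. By \eqref{incl},
\begin{equation*}
\CF_j\subset\ep^{\lfloor j/2\rfloor}C+\ep^{-1}[\gamma,\CF_{j+1}]\ .
\end{equation*}
Suppose that $L$ has been brought to the form
\begin{equation*}
L_j=\partial_x-B-\ep^{-1}\gamma-c-\rho\ ,\qquad c\in C\ ,\quad\rho\in\CF_j\ .
\end{equation*}
For $j=0$ this holds with $c=0$ and $\rho=-B$. Write $\rho=c'+\ep^{-1}[\gamma,Y]$, with $c'\in\ep^{\lfloor j/2\rfloor}C$ and $Y\in\CF_{j+1}$. As $B$, $c$ and $\rho$ lie in $\Lambda_+$, we have
\begin{equation*}
[Y,L_j]=\rho-c'-Y_x-[Y,B+c+\rho]\equiv\rho-c'\pmod{\CF_{j+1}}\ .
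\end{equation*}
In particular $[Y,L_j]\in\Lambda_+$, so all the higher commutators with $Y$ lie in $\CF_{j+1}$. Thus $e^{\ad Y}L_j$ has the form $L_{j+1}$, with $c+c'$ in place of $c$. The process converges $\ep$-adically to an operator \eqref{normal}.

Composing all the transformations, we obtain $\Omega\in G(F((\ep^{1/m})))$ such that
\begin{equation}\label{pot}
M=\Ad_\Omega^{-1}(A+\la S)-\Omega^{-1}\Omega_x\quad\mbox{takes values in }\fh\ .
\end{equation}

\smallskip\noindent{\em Step 2: the chains.}
We now follow the dressing method of \cite{DS} (see also \cite{FLP}). For $b\in\fh$ put $V_b=\Ad_\Omega b$, so that $P_{(\la)}V_b=[L,V_b]=0$. For a variation $\delta S$ tangent to $Z$, put $X=\Omega^{-1}\delta\Omega$. Then $\delta M=\la\Ad_\Omega^{-1}\delta S+[M,X]-X_x$, whence
\begin{equation}\label{var}
\delta\langle b,M\rangle=\la\langle V_b,\delta S\rangle-\partial_x\langle b,X\rangle\ .
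\end{equation}
So the coefficients of the covector $\al_b=V_b|_{T_SZ}$ are differentials of local functionals. By \eqref{hat}, $P_{(\la)}^\rd\al_b=0$. When $b$ runs through a basis of $\fh$, the $V_b$ are independent over $\C((\ep^{1/m}))$. The same holds for the $\al_b$, by the uniqueness in Theorem \ref{crit}.

Let $\CW$ be the $\C((\ep))$-vector space of the Laurent series in $\ep$ that are annihilated by $P_{(\la)}^\rd$ and whose coefficients are differentials of local functionals. Separating the exponents modulo $\mathbb Z$, we write each $\al_b$ as a combination of elements of $\CW$ with coefficients $\ep^{k/m}$. Hence $\dim\CW\ge r$.

The leading coefficients of the elements of $\CW$ span a complex vector space of dimension at least $r$. Otherwise, successive subtraction of leading terms would show that fewer than $r$ series span $\CW$. We can thus choose in $\CW$ series
\begin{equation*}
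\al^{(i)}(\la)=\sum_{j\ge0}dH_j^{(i)}\la^{-j}\ ,\qquad1\le i\le r\ ,
\end{equation*}
with $dH_0^{(1)},\dots,dH_0^{(r)}$ linearly independent over $\C$. The equation $P_{(\la)}^\rd\al^{(i)}=0$ is \eqref{lenard}. By the Lenard-Magri argument,
\begin{equation*}
\{H_j^{(i)},H_l^{(k)}\}_1=\{H_{j-1}^{(i)},H_{l+1}^{(k)}\}_1=\cdots=\{H_0^{(i)},H_{l+j}^{(k)}\}_1=0\ .
\end{equation*}
By \eqref{lenard} the second brackets vanish too, and the flows commute.

If $\beta$ is the polynomial part of $\la^j\al^{(i)}$, then $P_2^\rd dH_j^{(i)}=P_{(\la)}^\rd\beta=[L,\hat\beta]$. The corresponding flow is therefore $L_t=[\la\hat\beta,L]$.

\smallskip\noindent{\em Step 3: for $\la\in\C\setminus\{0\}$, the operator $P_{(\la)}^\rd$ has no kernel over $F$.}
Let $P_{(\la)}^\rd\al=0$ and put $V=\hat\al$, so that $P_{(\la)}V=0$. The entries of $V$ are in $F$, so its variation has the form $\delta V=\CD\,\delta S$, where $\CD$ is a differential operator. Varying the equation gives
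\begin{equation*}
P_{(\la)}\CD\,\delta S+\la[V,\delta S]=0\qquad\mbox{for all }\delta S\in T_SZ\ .
\end{equation*}
The adjoint of this operator identity is
\begin{equation*}
\la[W,V]\big|_{T_SZ}=\CD^*P_{(\la)}W\qquad\mbox{for all }W\ .
\end{equation*}
Adjoin to $F$ a fundamental system of solutions of $P_{(\la)}W=0$. For each solution $W$, the commutator $[W,V]$ lies in $N$ and is again a solution. By the uniqueness in Theorem \ref{crit}, $[W,V]=0$. The solutions span $\fg$ over the extended field, so $V$ is central. Thus $V=0$ and $\al=0$.

\smallskip\noindent{\em Step 4: independence.}
Suppose that $\sum_{i}\sum_{j\le k}c_{ij}P_2^\rd dH_j^{(i)}=0$, with the $c_{ik}$ not all zero. Let $\beta(\la)$ be the polynomial part of $\sum c_{ij}\la^j\al^{(i)}(\la)$. Then $P_{(\la)}^\rd\beta(\la)=P_2^\rd\beta(0)=0$. By Step 3, $\beta$ vanishes identically. But its coefficient of $\la^k$ is $\sum_ic_{ik}dH_0^{(i)}\ne0$, a contradiction.
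\fine

For $\fsl(2)$ these are the local CH hierarchy and the HD hierarchy. The CH equation itself comes from the expansion at $\la=0$. Let $A$ be regular semisimple, with centralizer $\fh$. Assume that $A$ is {\em nonresonant}, that is, no eigenvalue of $\ad A$ on $\fh^\perp$ lies in $i\mathbb Z$. Then $P_2$ is invertible on the $\fh^\perp$-valued loops.

\begin{theorem}\label{chthm}
For $b\in\fh$, consider on $\CQ$ the equation
\begin{equation}\label{gch}
S_t=[U,S]+W_x+[W,A]\ ,\qquad U_x+[U,A]=[S,b]\ ,
\end{equation}
where $U$ is $\fh^\perp$-valued and $W\in\fz$ is determined by $S_t\in T_SZ$. This equation is \bih\ with respect to $(P_1^\rd,P_2^\rd)$, its first Hamiltonian being $\frac12\int\langle U,S\rangle dx$. It has the Lax representation
\begin{equation*}
L_t=[\la W+U+\la^{-1}b,\,L]\ ,
\end{equation*}
and it conserves all the functionals $H_j^{(i)}$.
\end{theorem}

\Proof We solve \eqref{pot} with $\Omega=\exp\sum_{k\ge1}\la^kX_k$, where the $X_k$ are $\fh^\perp$-valued loops. The coefficient of $\la^k$ in $M$ is $-P_2X_k$ plus terms already known, so the $X_k$ are determined recursively. Write
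\begin{equation*}
\Ad_\Omega b=b+\la U_1+\la^2U_2+\cdots\ .
\end{equation*}
This series is annihilated by $P_{(\la)}$, so $P_2U_1=[S,b]$ and $P_2U_2=-P_1U_1$. Since $U_1=[X_1,b]$ is $\fh^\perp$-valued, $U_1=U$.

By \eqref{var}, $U_k$ is the differential of the coefficient $I_{k+1}$ of $\la^{k+1}$ in $\int\langle b,M\rangle dx$. By homogeneity, $I_2=\frac12\int\langle U,S\rangle dx$. Both $U_1$ and $U_2$ annihilate $D$, because $P_2U_1$ and $P_2U_2$ are in $T_S\CO$. Equation \eqref{gch} therefore reads
\begin{equation*}
S_t=\Pi P_1U_1=P_1^\rd dI_2=-P_2^\rd dI_3\ .
\end{equation*}

With $Y=W+\la^{-1}U+\la^{-2}b$, equation \eqref{gch} says that $S_t=P_{(\la)}Y=[L,Y]$, which is the Lax representation. Finally, if $V$ is the extension of $\al^{(i)}(\la)$ given by Theorem \ref{crit}, then $P_{(\la)}V=0$. Hence $\langle V,S_t\rangle=\partial_x\langle V,Y\rangle$, and every $H_j^{(i)}$ is conserved.
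\fine

\begin{exa}\rm
Let $\fg=\fsl(n)$, let $A=\operatorname{diag}(a_1,\dots,a_n)$ have distinct real entries, and take $b=A$ and $v=(1,\dots,1)^T$. The unknown $S$ is a nilpotent matrix with zero row sums, for which $Av$ is a cyclic vector. By Theorem \ref{sln}, equation \eqref{gch} is the $(n-1)^2$-component system
\begin{gather*}
S_t=[U,S]+W_x+[W,A]\ ,\qquad W=\sum_{k=1}^{n-1}\mu_kS^k\ ,\qquad Uv=\sum_{k=1}^n\mu_kS^{k-1}Av\ ,\\
U_{ii}=0\ ,\qquad(U_{ij})_x+(a_j-a_i)U_{ij}=(a_j-a_i)S_{ij}\quad(i\ne j)\ .
\end{gather*}
For $n=2$ it is convenient to use the basis of \cite{LP}, in which $v=(1,0)^T$ and
\begin{equation*}
A=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
S=\begin{pmatrix}0&q\\0&0\end{pmatrix},\qquad
U=\frac12\begin{pmatrix}-u_x&u\\-u&u_x\end{pmatrix}.
\end{equation*}
The equation for $U$ becomes $q=u-u_{xx}$, and $W=-uS$. The system is then the CH equation \eqref{ch}.
\end{exa}

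\section{Conclusions}

The CH and HD structures are the first members of a family of local Poisson pairs, attached to a simple Lie algebra, a distinguished nilpotent orbit, and a nonzero element $A$. Each of these pairs carries as many infinite local hierarchies as the rank of the algebra.

As in \cite{LP}, we have described the reduced structure on a transversal submanifold, and we make no statement about the global quotient $\CS/E$. For a general algebra the submanifold \eqref{slice} involves a choice, and transversality is proved at its generic loops. It would be useful to have in every type a preferred choice like that of Theorem \ref{sln}.

For the orbits that are not distinguished, Theorem \ref{main} excludes admissible subvarieties, but it does not exclude local reductions of another kind. We leave open whether they exist, and whether the pairs found here are related by reciprocal transformations to generalized Drinfeld-Sokolov structures.

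\end{document}
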